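\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\proofbegin}{\noindent{\it Proof.\,\,}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\sc On the Cauchy problem for the Fokas--Lenells equation with rough and slowly decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine how much decay is needed to solve the Cauchy problem for the Fokas--Lenells equation on the line. We: (a) Construct a global solution, by means of a Riemann--Hilbert problem, for all data of size $O(|x|^{-1/4}(\log|x|)^{-\theta})$, $\theta>1$, at one end of the line. There is no condition at the other end, no smallness or spectral assumption, and the datum may be any geometric rough path. (b) Prove uniqueness and continuous dependence. (c) Show that the rate is sharp: for $\theta=1$ there is a smooth datum whose solution blows up in finite time.
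\end{abstract}

\section{Introduction}
The nonlinear Schr\"odinger equation has an integrable generalization,
\begin{equation}\label{GNLS}
 iu_t-\nu u_{tx}+\gamma u_{xx}+\sigma|u|^2(u+i\nu u_x)=0,\qquad \sigma=\pm1,
\end{equation}
which was found by Fokas \cite{F} and which models short pulses in optical fibers \cite{L}. For $\gamma\nu\ne0$, Lenells and Fokas \cite{LF} reduced (\ref{GNLS}) to
$$u_{tx}+\alpha\beta^2u-2i\alpha\beta u_x-\alpha u_{xx}+\sigma i\alpha\beta^2|u|^2u_x=0,\qquad \alpha>0 .$$
Replacing $u(x,t)$ by $e^{2i\alpha\beta t}u(x+\alpha t,\alpha\beta^2t)$, and taking the complex conjugate if $\sigma=1$, one arrives at the Cauchy problem
\begin{equation}\label{FL}
 u_{xt}+u-i|u|^2u_x=0,\qquad u(x,0)=u_0(x).
\end{equation}

In \cite{LF} this problem was expressed in terms of a Riemann--Hilbert (RH) problem, using the scattering theory of the Kaup--Newell operator \cite{KN}. The datum was assumed to be sufficiently smooth and decaying, and the spectral function $a(\zeta)$ was assumed to have finitely many simple zeros, all off the continuous spectrum. Cheng and Fan obtained global solutions for data in the weighted space $H^3\cap H^{2,1}$, first without eigenvalues and spectral singularities \cite{CF1} and then with eigenvalues \cite{CF2}. Li, Cheng and Fan \cite{LCF} removed the spectral assumptions in the same space. This is the largest class of decaying data that we have found in the literature. It requires $u_0'''$ and $(1+|x|)\partial_x^ju_0$, $j\le2$, to be square integrable. For the periodic problem see \cite{FH}.

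These works use Jost solutions, which require $u_0'\in L^1(\R)$. We use instead the Weyl function of the half-line $(-\infty,x]$, and only near the spectral point at which the dispersion relation is singular. For differentiable data the outcome is as follows. {\it Problem (\ref{FL}) has a global solution for $t\geq0$, vanishing at $x=-\infty$, for every $u_0\in C^1(\R)$ with
\begin{equation}\label{rate}
 |u_0(x)|+|u_0'(x)|=O\bigl(|x|^{-1/4}(\log|x|)^{-\theta}\bigr),\qquad x\to-\infty,
\end{equation}
if and only if $\theta>1$. It has one for every $u_0\in W^{1,q}(\R)$ if and only if $q<4$.} The positive statement, Theorem \ref{main}, does not in fact need any derivative of $u_0$. The negative statement is Theorem \ref{blowup}.

Several ideas are taken from earlier work. Weyl functions were used to solve the KdV equation with one-sided hypotheses by Rybkin \cite{R} and, for singular data, by Grudsky, Remling and Rybkin \cite{GRR}. Their use for initial-boundary value problems is reviewed by Sakhnovich \cite{S}. Our approximate solutions come from Krichever's nonlinear d'Alembert formula \cite{K}, which is global by a theorem of Brander \cite{B}; see \cite{DS} for its use at low regularity in the sine-Gordon case. The vanishing lemma is of Zhou's type \cite{Z}, and the last step of the uniqueness proof follows Bennewitz \cite{Be}. Rough paths are due to Lyons \cite{Ly}, and their development into a matrix group appears in \cite{HL}. The singularity in Theorem \ref{blowup} is a dispersive blow-up in the sense of Bona and Saut \cite{BS}.

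In what follows we: (a) Describe the data and the notion of solution. (b) Give a meaning to the Lax pair for such data. (c) Solve the Cauchy problem. (d) Construct a solution that blows up.

\section{Initial data and solutions}\label{datasec}
Fix $p\ge1$. For a smooth function $v:\R\to\C=\R^2$ let
$$S^k_{x,y}(v)=\int_{x<s_1<\dots<s_k<y}dv(s_1)\otimes\dots\otimes dv(s_k).$$
For a compact interval $\Lambda$ define
$$d_\Lambda(v,\tilde v)=\sup_\Lambda|v-\tilde v|+\max_{1\le k\le p}\,\sup\Bigl(\sum_i|S^k_{x_i,x_{i+1}}(v)-S^k_{x_i,x_{i+1}}(\tilde v)|^{p/k}\Bigr)^{1/p},$$
where the last supremum is over the partitions $\{x_i\}$ of $\Lambda$, and put $\|v\|_\Lambda=d_\Lambda(v,0)$. A {\it datum} is an element of the completion of $C^\infty(\R)$ with respect to the family $\{d_\Lambda\}$, that is, a geometric $p$-rough path. Convergence of data means convergence in every $d_\Lambda$. We write $u_0$ both for a datum and for the underlying continuous function.

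Every $v\in W^{1,1}_{\rm loc}$ is a datum, with $\|v\|_\Lambda\le C(\sup_\Lambda|v|+\int_\Lambda|v'|)$. For $p=1$ there are no others, and a reader interested only in decay may take $p=1$. For suitable $p$ the data include all H\"older functions of exponent greater than $1/2$, and almost all paths of planar Brownian motion and of fractional Brownian motion with Hurst index greater than $1/4$ \cite{FV}.

The proofs use one result on rough paths, namely Lyons' extension theorem (\cite[Theorems 2.2.1 and 2.2.2]{Ly}, \cite[Chapter 9]{FV}). It states that for every $k\geq 1$ the map $v\mapsto S^k_{x,y}(v)$ extends continuously to all data, uniformly for $x\le y$ in $\Lambda$, and that
\begin{equation}\label{lyons}
 |S^k_{x,y}(v)|\le \frac{(C_p\|v\|_\Lambda)^k}{(k/p)!}.
\end{equation}

Let $a_n=\|u_0\|_{[n,n+1]}$. We say that $u_0$ satisfies condition $(D_\theta)$, with constant $A$, if $a_n\to0$ as $n\to-\infty$ and
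\begin{equation}\label{D}
 \sum_{n=k-L}^{k-1}a_n^2\le \frac{A\,L^{1/2}}{(\log 2L)^{2\theta}}\qquad\text{for all integers } k\le0,\ L\ge1 .
\end{equation}
For any integer $b$, the inequality then holds for $k\le b$ with some constant $A_b$. Condition $(D_\theta)$ holds if $a_n=O(|n|^{-1/4}(\log|n|)^{-\theta})$ as $n\to-\infty$, and in particular under (\ref{rate}). By H\"older's inequality it holds for every $\theta$ if $\sum_{n<0}a_n^q<\infty$ for some $q<4$, and in particular if $u_0\in W^{1,q}(\R)$, $1\le q<4$.

We write $u_0^j\to u_0$ {\it in} $(D_\theta)$ if the data converge and satisfy $(D_\theta)$ with a common $A$. They then have a common $A_b$ for each $b$.

\begin{lemma}\label{approx}
Every datum satisfying $(D_\theta)$ is the limit in $(D_\theta)$ of smooth functions that vanish near $-\infty$. If $u_0\in W^{1,1}_{\rm loc}$, they can be chosen to converge in $W^{1,1}_{\rm loc}$ as well.
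\end{lemma}
\proofbegin
Take a smooth $v_j$ with $d_{[-j,j]}(v_j,u_0)\le2^{-j}$. In the second case take it also within $2^{-j}$ of $u_0$ in $W^{1,1}(-j,j)$. Multiply $v_j$ by a smooth cutoff that increases from $0$ to $1$ on $[-j-\epsilon_j,-j]$. For small $\epsilon_j$, the norm of the product on $[n,n+1]$ is at most $a_n+2^{-j}$ for $-j\le n<0$, at most $C(a_{-j}+2^{-j})$ for $n=-j-1$, and zero for smaller $n$. The right-hand side of (\ref{D}) is bounded away from zero, so there is a common $A$.
\proofend

A solution of (\ref{FL}) is {\it classical} if $u$, $u_x$ and $\partial_tu_x$ are continuous. A {\it solution} on $\R\times[0,t_0]$ with datum $u_0$ is a function which, on every rectangle $\Lambda\times[0,t_0]$, is the uniform limit of classical solutions on that rectangle whose initial values converge to $u_0$ in $d_\Lambda$. Classical solutions are solutions in this sense. We say that $u$ {\it vanishes at} $-\infty$ if $u(x,t)\to0$ as $x\to-\infty$, uniformly for $t$ in compact sets. This boundary condition, imposed at both ends, is the one used in \cite{LF}.

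\section{A Lax pair}
It is convenient to use three forms of the spectral parameter,
$$z,\qquad \zeta=\frac1{2z},\qquad \ell=2i\zeta^2=\frac{i}{2z^2}.$$
In the variables of (\ref{FL}), the Lax pair of \cite{LF} is $\psi_x=X\psi$, $\psi_t=Y\psi$, where
\begin{equation}\label{lax}
 X=-i\zeta^2\sigma_3+\zeta U_x,\qquad Y=-iz^2\sigma_3+iz\sigma_3U+\frac i2|u|^2\sigma_3,\qquad
 U=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix},
\end{equation}
and $\sigma_3=\operatorname{diag}(1,-1)$. Indeed, $X_t-Y_x+[X,Y]=\zeta(U_{xt}+U-i|u|^2\sigma_3U_x)$.

Let $U_0$ be the matrix $U$ formed from a datum $u_0$. For $x\le y$ and $\eta\in\C$ set
$$P(y,x)=I+\sum_{k\ge1}\eta^k\int_{x<s_1<\dots<s_k<y}dU_0(s_k)\cdots dU_0(s_1).$$
The $k$th integral is a linear function of $S^k_{x,y}(u_0)$, of norm at most $C^k$, so the series converges by (\ref{lyons}). Treating $\ell$ and $\eta$ as independent, define $F$ by the Volterra equation
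\begin{equation}\label{volterra}
 F(y,x;\ell,\eta)=P(y,x)-\frac\ell2\int_x^yP(y,s)\sigma_3F(s,x;\ell,\eta)\,ds .
\end{equation}
Then $F$ is entire in $(\ell,\eta)$ and depends continuously on $(u_0,x,y)$, locally uniformly in $(\ell,\eta)$. For smooth $u_0$ it is the propagator of $\psi'=(-\frac\ell2\sigma_3+\eta U_0')\psi$. Hence, for all data, $\det F=1$, the composition law for propagators holds, and $F(\ell,-\eta)=\sigma_3F(\ell,\eta)\sigma_3$. We put
$$T(y,x;\zeta)=F(y,x;2i\zeta^2,\zeta),$$
and we call $\psi$ a solution of the $x$-part if $\psi(y)=T(y,x;\zeta)\psi(x)$ for all $x\le y$.

For small $\zeta$, the leading effect of $u_0$ can be removed by a gauge transformation. Let $n\le x\le y\le n+1$, $h=y-x$, $a=a_n$, and
$$G=e^{-\eta U_0(y)}F(y,x;\ell,\eta)e^{\eta U_0(x)}=\sum_{k\ge0}\eta^kG^{(k)}(\ell).$$
By (\ref{lyons}) and (\ref{volterra}), $|G|\le C$ for $|\ell|\le1$ and $a|\eta|\le1$, where $C$ depends only on $p$. Cauchy's estimate gives $|G^{(k)}|\le Ca^k$. The matrix $G^{(k)}$ is diagonal for even $k$ and off-diagonal for odd $k$. For smooth data, $e^{-\eta U_0}\psi$ satisfies an equation with coefficient $-\frac\ell2\sigma_3-\ell\eta\sigma_3U_0+O(\eta^2)$. Therefore
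$$G^{(0)}=e^{-\ell h\sigma_3/2},\qquad G^{(1)}=-\ell\int_x^ye^{-\ell(y-s)\sigma_3/2}\sigma_3U_0(s)e^{-\ell(s-x)\sigma_3/2}ds,$$
and by continuity these formulas hold for all data.

Now take $\eta=\zeta$ and $\ell=2i\zeta^2$, with $a$ in a bounded set and $\zeta$ small. Then
\begin{align*}
 G_{11}&=e^{-\ell h/2}+O(a^2|\zeta|^2),& G_{12}&=-\ell\zeta e^{\ell h/2}\int_x^ye^{-\ell(y-s)}u_0(s)\,ds+O(a^3|\zeta|^3),\\
 G_{21}&=O(a|\zeta|^3),& G_{22}&=e^{\ell h/2}+O(a^2|\zeta|^2).
\end{align*}
The M\"obius map of $G$ has derivative $(G_{21}\rho+G_{22})^{-2}$. Hence, for $|\rho|\le1$,
\begin{equation}\label{mobius}
 \frac{G_{11}\rho+G_{12}}{G_{21}\rho+G_{22}}=e^{-\ell h}\rho-\ell\zeta\int_x^ye^{-\ell(y-s)}u_0(s)\,ds+E(\rho),
\end{equation}
where
\begin{equation}\label{E}
 |E(0)|\le Ca^2|\zeta|^3,\qquad |E'(\rho)|\le C\bigl(a^2|\zeta|^2+a|\zeta|^3\bigr).
\end{equation}
We write $G_n$ and $E_n$ when $[x,y]=[n,n+1]$.

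\section{The solution of the Cauchy problem}
Throughout this section $u_0$ satisfies $(D_\theta)$ with $\theta>1/2$. The stronger condition $\theta>1$ will be needed only for the part of the solution that is linear in $u_0$. We fix an integer $b$ and consider $x\le b$. For $\kappa\ge4$ let
$$\Omega_\pm=\{z:\pm\im z^2>\kappa\},\qquad \Omega_0=\{z:|\im z^2|<\kappa\},\qquad \Gamma_\pm=\partial\Omega_\pm .$$
The contour $\Gamma=\Gamma_+\cup\Gamma_-$ consists of four disjoint branches of hyperbolas. We orient it so that $\Omega_0$ lies to the right, which is the minus side. We also set
$$\Gamma_R=\{z\in\Gamma_+:R\le|z|\le2R\},\qquad \omega(R)=(\log R)^{-\theta}.$$
Along $R=2^k\sqrt\kappa$, the series $\sum\omega(R)^2$ converges, and $\sum\omega(R)$ converges if $\theta>1$.

\subsection{A nonlinear Fourier transform}
\subsubsection{The function $m(x,z)$}
On $\bar\Omega_+$ we have
\begin{equation}\label{rel}
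 \re\ell=\frac{\im z^2}{2|z|^4}\ge|z|^{-4},
\end{equation}
so we may define
$$\hat u(x,\ell)=\int_0^\infty e^{-\ell y}u_0(x-y)\,dy,\qquad g(x,z)=-\ell\zeta\,\hat u(x,\ell),\qquad m_\lin=\zeta u_0(x)+g .$$

\begin{proposition}\label{weyl}
Let $\kappa$ be sufficiently large, depending only on $p,\theta,A_b$. Then the following hold for $x\le b$, with $C$ depending only on $p,\theta,A_b$.
\begin{enumerate}
\item For $z\in\bar\Omega_+$, the $x$-part has a nonzero vector solution $\psi$ that tends to zero at $-\infty$, and it is unique up to a factor. The Weyl function $m(x,z)=\psi_1(x)/\psi_2(x)$ is continuous in $z$, and $|m|+|g|\le C\omega(|z|)$.
\item For $R\ge\sqrt\kappa$,
\begin{equation}\label{L1}
 \int_{\Gamma_R}|g|\,|dz|\le C\omega(R),\qquad \int_{\Gamma_R}\bigl(|m-m_\lin|+|m|^2\bigr)|dz|\le C\omega(R)^2 .
\end{equation}
\item If $u_0^j\to u_0$ in $(D_\theta)$ and $x_j\to x$, then $m^j(x_j,\cdot)\to m(x,\cdot)$ in $L^2\cap L^\infty(\Gamma_+)$, and $(m^j-m^j_\lin)(x_j,\cdot)\to(m-m_\lin)(x,\cdot)$ in $L^1(\Gamma_+)$.
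\end{enumerate}
\end{proposition}
\proofbegin
No constant in this proof depends on $\kappa$. Split a sum into blocks of length $\lceil R^4\rceil$ and apply (\ref{D}) and the Cauchy--Schwarz inequality. For $n\le b$ and $R\ge2$ this gives
\begin{equation}\label{sums}
 \sum_{k\ge0}e^{-k/(16R^4)}a_{n-1-k}^2\le CR^2\omega(R)^2,\qquad \sum_{k\ge0}e^{-k/(16R^4)}a_{n-1-k}\le CR^3\omega(R).
\end{equation}

1. Consider the equation
\begin{equation}\label{fixed}
 \rho_n=g(n,z)+\sum_{k\ge0}e^{-k\ell}E_{n-1-k}(\rho_{n-1-k}),\qquad n\le b,
\end{equation}
for sequences with $\sup|\rho_n|\le1$. Let $R=|z|$. By (\ref{E}), (\ref{rel}) and (\ref{sums}), we have $|g|\le C\omega(R)$, the sum is at most $CR^{-1}\omega(R)^2$ at $\rho=0$, and its Lipschitz constant in the supremum norm is at most $C\omega(R)$. Since $R\ge\sqrt\kappa$, the right-hand side is a contraction of the unit ball when $\kappa$ is large. Thus (\ref{fixed}) has a unique solution in that ball, and $|\rho_n|\le C\omega(R)$.

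By (\ref{mobius}), the M\"obius map of $G_n$ sends $\rho_n$ to $\rho_{n+1}$. For $x\in[n,n+1]$, let $\rho(x)$ be the image of $\rho_n$ under the map (\ref{mobius}) of the interval $[n,x]$. Then
\begin{equation}\label{step}
 \rho(x)-g(x,z)=e^{-\ell(x-n)}\bigl(\rho_n-g(n,z)\bigr)+E(\rho_n).
\end{equation}
There is therefore a solution $\psi=e^{\zeta U_0}\xi$ of the $x$-part with $\xi_1/\xi_2=\rho$. Since $a_n\to0$, the ratio $\xi_2(n+1)/\xi_2(n)=(G_n)_{21}\rho_n+(G_n)_{22}$ tends to $e^{\ell/2}$ as $n\to-\infty$. Hence $\psi$ tends to zero at $-\infty$. Two such solutions have zero Wronskian and are proportional.

With $\tau=|u_0|^{-1}\tan(\zeta|u_0|)=\zeta+O(\zeta^3)$ we find
\begin{equation}\label{mrho}
 m=\frac{\rho+\tau u_0}{1-\tau\bar u_0\rho}=\zeta u_0+\rho+O\bigl(|\zeta|^3+|\zeta||\rho|\bigr).
\end{equation}
This gives the bound on $m$. Continuity in $z$ is proved in step 3.

2. The map $z\mapsto\ell$ sends each branch of $\Gamma_+$ onto the circle $\re(1/\ell)=2\kappa$, and
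\begin{equation}\label{gdz}
 g\,dz=\tfrac14\hat u\,d\ell .
\end{equation}
The image $c_R$ of $\Gamma_R$ has length at most $CR^{-2}$ and lies in the half-plane $\re\ell>1/(32R^4)$. Arc length on a subset of a circle is a Carleson measure for this half-plane, with an absolute constant. Carleson's embedding theorem \cite{G}, Plancherel's theorem and (\ref{sums}) yield
$$\int_{c_R}|\hat u|^2|d\ell|\le C\int_0^\infty e^{-y/(16R^4)}|u_0(x-y)|^2dy\le CR^2\omega(R)^2 .$$
The first bound in (\ref{L1}) follows by the Cauchy--Schwarz inequality.

Let $B=\sup_n\|\rho_n\|_{L^1(\Gamma_R)}$, which is finite. We take $L^1(\Gamma_R)$ norms term by term in (\ref{fixed}). Since $\Gamma_R$ has length at most $CR$, (\ref{E}) and (\ref{sums}) give
$$\|\rho_n-g(n,\cdot)\|_{L^1(\Gamma_R)}\le C\omega(R)^2+C\omega(R)B .$$
For large $\kappa$ it follows that $B\le C\omega(R)$, and then that the left-hand side is at most $C\omega(R)^2$. By (\ref{step}) and (\ref{mrho}), $m-m_\lin$ obeys the same bound. Finally, $m-\zeta u_0$ is $O(\omega(R))$ in both $L^1(\Gamma_R)$ and $L^\infty(\Gamma_R)$, while $\int_{\Gamma_R}|\zeta|^2|dz|\le C/R$. This gives the bound on $|m|^2$.

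3. Let also $z_j\to z$ in $\bar\Omega_+$. Every subsequence has a further subsequence along which $\rho_n^j(z_j)$ converges for all $n$. By the continuity of $F$ and dominated convergence, the limit solves (\ref{fixed}), so it equals $\rho_n(z)$. Hence $m^j(x_j,z_j)\to m(x,z)$. The same holds for $g$ by dominated convergence. This proves continuity in $z$ and uniform convergence on compact parts of $\Gamma_+$. The tails are uniformly small by parts 1 and 2.
\proofend

\subsubsection{The Riemann--Hilbert problem}
Let $\mathcal C\mu(z)=\frac1{2\pi i}\int_\Gamma\frac{\mu(s)}{s-z}ds$. The length of $\Gamma$ inside any disk is at most a constant times the radius. By David's theorem \cite{D}, the boundary value operators $\mathcal C_\pm$ are therefore bounded on $L^2(\Gamma)$. They satisfy $\mathcal C_+-\mathcal C_-=1$.

Let $f\in L^2\cap C_0(\Gamma_+)$, where $C_0$ denotes the continuous functions that tend to zero at infinity. We seek a matrix $M\in I+\mathcal CL^2(\Gamma)$ such that
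\begin{equation}\label{RH}
 M_+=M_-J,\qquad J=\begin{pmatrix}1&f(z)\\0&1\end{pmatrix}\ \text{on }\Gamma_+,\qquad
 J=\begin{pmatrix}1&0\\-\overline{f(\bar z)}&1\end{pmatrix}\ \text{on }\Gamma_- .
\end{equation}

\begin{lemma}[Vanishing lemma and solvability]\label{solv}
Problem (\ref{RH}) has a unique solution for every $f\in L^2\cap C_0(\Gamma_+)$, and $M_--I\in L^2(\Gamma)$ depends continuously on $f\in L^2\cap C_0(\Gamma_+)$.
\end{lemma}
\proofbegin
Put $w=J-I$ and $\mathcal C_wH=\mathcal C_-(Hw)$. The problem is equivalent to the equation
$$(1-\mathcal C_w)H=\mathcal C_-w$$
for $H=M_--I\in L^2$, with $M=I+\mathcal C((I+H)w)$. It suffices to show that $1-\mathcal C_w$ is invertible.

The commutator of $\mathcal C_-$ with multiplication by $w$ is compact. Indeed, it is Hilbert--Schmidt when $w$ is smooth with compact support, and such functions are dense in $C_0$. Since $w^2=0$, it follows that $\mathcal C_w^2$ is compact. Thus $1-\mathcal C_w$ is Fredholm of index zero.

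Suppose that $H=\mathcal C_wH$ and let $V=\mathcal C(Hw)$, so that $V_-=H$ and $V_+=V_-J$. For $\mu_1,\mu_2\in L^2$ we have
$$\mathcal C\mu_1\,\mathcal C\mu_2=\mathcal C\bigl(\mathcal C_+\mu_1\,\mathcal C_+\mu_2-\mathcal C_-\mu_1\,\mathcal C_-\mu_2\bigr).$$
This follows from Liouville's theorem for smooth compactly supported densities, and by density in general. We apply it to $V(z)$ and $V(\bar z)^\dagger$, where $\dagger$ is the conjugate transpose. Both are Cauchy integrals of $L^2$ densities. Their product has no jump, because $J(z)J(\bar z)^\dagger=I$, and so it vanishes. For real $z$ this gives $V(z)=0$. The domain $\Omega_0$ is connected and contains $\R$. Hence $V=0$ in $\Omega_0$ and $H=0$.
\proofend

From now on $M(x,t,z)$ denotes the solution of (\ref{RH}) with
\begin{equation}\label{f}
 f(z)=m(x,z)e^{-2iz^2t},\qquad t\ge0 .
\end{equation}
This $f$ is admissible by Proposition \ref{weyl}, because $|e^{-2iz^2t}|=e^{2\kappa t}$ on $\Gamma_+$.

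\subsubsection{The inverse problem}
The entry $M_{11}$ has no jump across $\Gamma_+$. Define
\begin{align}
 u_\nl(x,t)&=\frac i\pi\int_{\Gamma_+}\bigl(mM_{11}-m_\lin\bigr)e^{-2iz^2t}dz,\label{unl}\\
 u_\lin(x,t)&=u_0(x)-\int_0^\infty K_t(y)u_0(x-y)\,dy,\qquad K_t(y)=\sqrt{t/y}\;J_1(2\sqrt{ty}),\label{ulin}
\end{align}
where $J_1$ is the Bessel function. Formula (\ref{ulin}) solves the linearized equation $u_{xt}+u=0$.

\begin{lemma}\label{inverse}
\begin{enumerate}
\item The function $u_\nl$ is continuous and vanishes at $-\infty$. If $u_0^j\to u_0$ in $(D_\theta)$, then $u^j_\nl\to u_\nl$ locally uniformly.
\item If $\theta>1$, the same statements hold for $u_\lin$.
\item If $\theta>1$, or if $u_0$ vanishes near $-\infty$, then
\begin{equation}\label{limit}
 2\lim_{z\to\infty,\ \arg z=\pi/4}zM_{12}(x,t,z)=u_\lin(x,t)+u_\nl(x,t).
\end{equation}
\end{enumerate}
\end{lemma}
\proofbegin
1. Write $mM_{11}-m_\lin=m(M_{11}-1)+(m-m_\lin)$. By Proposition \ref{weyl} and Lemma \ref{solv}, the integral (\ref{unl}) converges absolutely, and $u^j_\nl(x_j,t_j)\to u_\nl(x,t)$ whenever $(x_j,t_j)\to(x,t)$. This gives continuity and locally uniform convergence. The translates $u_0(\cdot+n)$ tend to $0$ in $(D_\theta)$ as $n\to-\infty$, so $u_\nl$ vanishes at $-\infty$.

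2. We have $|K_t(y)|\le Ct^{1/4}y^{-3/4}$. By (\ref{D}), the range $L\le y\le2L$ contributes at most $Ct^{1/4}(\log2L)^{-\theta}$ to the integral in (\ref{ulin}). For $\theta>1$ this is summable over dyadic $L$. The tails are thus uniformly small, and we conclude as in step 1.

3. In both cases $g\in L^1(\Gamma_+)$: in the first by (\ref{L1}), and in the second because $g=O(\zeta^3)$. We have
$$M_{12}(z)=\frac1{2\pi i}\int_{\Gamma_+}\frac{m(s)M_{11}(s)e^{-2is^2t}}{s-z}\,ds .$$
Split $mM_{11}$ into $u_0(x)/(2s)$ and an integrable remainder. For $z\in\Omega_+$ the first part contributes exactly $u_0(x)/(2z)$. To see this, close the contour in $\{\im s^2<\kappa\}$, where the exponential is bounded. On the ray $\arg z=\pi/4$ the quotient $z/(s-z)$ is bounded for large $z$, so dominated convergence applies to the remainder. The left-hand side of (\ref{limit}) therefore equals
$$u_0(x)+\frac i\pi\int_{\Gamma_+}g\,e^{-2iz^2t}dz+u_\nl(x,t).$$

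Suppose that $u_0$ vanishes near $-\infty$. By (\ref{gdz}) and Fubini's theorem, the middle term is
$$-\int_0^\infty u_0(x-y)\Bigl(\frac1{2\pi i}\oint e^{t/\ell-\ell y}d\ell\Bigr)dy,$$
where the inner integral is over the positively oriented circle $\re(1/\ell)=2\kappa$. Outside this circle $e^{t/\ell}$ is bounded, so the contour can be enlarged to enclose $\ell=0$. The residue is
$$\sum_{k\ge0}\frac{t^{k+1}(-y)^k}{k!\,(k+1)!}=K_t(y).$$
This proves (\ref{limit}) in this case. If $\theta>1$, the identity for the middle term passes to the limit along the sequence of Lemma \ref{approx}, by step 2 and the first bound in (\ref{L1}).
\proofend

\subsection{Time evolution}
We now show that the time dependence (\ref{f}) produces solutions of (\ref{FL}). We use the following case of \cite[Theorem 1]{B}. Every smooth loop $\mathcal L:\{|z|=1\}\to SL(2,\C)$ with $\mathcal L(\bar z)^\dagger=\mathcal L(z)^{-1}$ factors uniquely as $\mathcal L=N^{-1}\Phi$. Here $\Phi$ and $N$ are $SL(2,\C)$-valued and analytic inside and outside the circle respectively, and $N(\infty)=I$. The factors have the same symmetry as $\mathcal L$ and depend real analytically on it in the $H^1$ topology.

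\begin{proposition}\label{evolution}
If $u_0$ is smooth and vanishes on $(-\infty,x_0]$, then $u_\lin+u_\nl$ is a smooth solution of (\ref{FL}).
\end{proposition}
\proofbegin
Let $T=T(x,x_0;\zeta)$ be the propagator of the $x$-part. Factor $e^{-iz^2t\sigma_3}T^{-1}=N^{-1}\Phi$ and put
$$\Psi=\Phi T=Ne^{-iz^2t\sigma_3}.$$
This identity continues $\Phi$ to an entire function of $z$, and $N$ to all $z\ne0$. By uniqueness of the factors, $N(-z)=\sigma_3N(z)\sigma_3$, and similarly for $\Phi$. Hence $\Phi$ is diagonal at $z=0$. The two symmetries of $N$ also give $N=I+U/(2z)+O(z^{-2})$, where $U$ has the form (\ref{lax}) for some smooth function $u(x,t)$. At $t=0$ we have $N=T=I+\zeta U_0+O(\zeta^2)$, so $u(x,0)=u_0(x)$.

The function
$$\Psi_x\Psi^{-1}=N_xN^{-1}=\Phi_x\Phi^{-1}+\Phi(-i\zeta^2\sigma_3+\zeta U_0')\Phi^{-1}$$
equals $\zeta U_x+O(z^{-2})$ at $z=\infty$. Its only singularity is a double pole at $z=0$ with leading term $-i\zeta^2\sigma_3$. It therefore equals $X$. Similarly,
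$$\Psi_t\Psi^{-1}=\Phi_t\Phi^{-1}=N_tN^{-1}-iz^2N\sigma_3N^{-1}$$
is entire, so it is the polynomial part of the last term. We have $N\sigma_3N^{-1}=\sigma_3-\sigma_3U/z+B_2/z^2+O(z^{-3})$ with $B_2$ diagonal. The square of this matrix is $I$, which forces $B_2=-\frac12|u|^2\sigma_3$. Thus $\Psi_t\Psi^{-1}=Y$, and $u$ solves (\ref{FL}).

It remains to identify $u$. The second column of $T$ decays at $-\infty$. By Proposition \ref{weyl}, $T_{22}\ne0$ and $m=T_{12}/T_{22}$ on $\bar\Omega_+$. Define
\begin{align*}
 \tilde M&=\Phi e^{iz^2t\sigma_3}=Ne^{-iz^2t\sigma_3}T^{-1}e^{iz^2t\sigma_3}&&\text{in }\Omega_0,\\
 \tilde M&=\Phi\begin{pmatrix}1&m\\0&1\end{pmatrix}e^{iz^2t\sigma_3}=N\begin{pmatrix}T_{22}&0\\-T_{21}e^{2iz^2t}&1/T_{22}\end{pmatrix}&&\text{in }\Omega_+,
\end{align*}
and $\tilde M(z)=(\tilde M(\bar z)^\dagger)^{-1}$ in $\Omega_-$. The expressions containing $\Phi$ show that $\tilde M$ is sectionally analytic and has the jump (\ref{RH}), (\ref{f}). Those containing $N$ show that $\tilde M=I+O(1/z)$ uniformly as $z\to\infty$, since $t\ge0$. By Cauchy's formula $\tilde M\in I+\mathcal CL^2(\Gamma)$, so $\tilde M=M$. In $\Omega_+$ we obtain $2zM_{12}=2zN_{12}/T_{22}\to u$. Now apply (\ref{limit}).
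\proofend

\subsection{Uniqueness}
\begin{proposition}\label{unique}
There is at most one solution on $\R\times[0,t_0]$ that has datum $u_0$ and vanishes at $-\infty$.
\end{proposition}
\proofbegin
Let $u$ be such a solution, and let $\Phi(x,t,z)$ solve $\Phi_t=Y\Phi$, $\Phi(x,0,z)=I$. Put
$$T^t(y,x;\zeta)=\Phi(y,t,z)\,T(y,x;\zeta)\,\Phi(x,t,z)^{-1}.$$
For a classical solution this is the propagator of the $x$-part at time $t$. It is then entire in $\zeta$, and
\begin{equation}\label{Tt}
 T^t(y,x;\zeta)=I+\zeta\bigl(U(y,t)-U(x,t)\bigr)+O(\zeta^2).
\end{equation}
For a general solution, $T^t$ is a limit of such functions, locally uniformly in $\zeta\ne0$. By the maximum principle it is again entire and satisfies (\ref{Tt}).

{\it Step 1: the Weyl solution stays in a cone.} The entire function
$$G_n^t=e^{-\zeta U(n+1,t)}T^t(n+1,n;\zeta)e^{\zeta U(n,t)}$$
is $I+O(\zeta^2)$ at $\zeta=0$. As $n\to-\infty$ it tends to $e^{-\ell\sigma_3/2}$, uniformly for $|\zeta|=1$ and $t\in[0,t_0]$, because $a_n\to0$ and $u$ vanishes at $-\infty$. By Schwarz's lemma,
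$$|G_n^t-e^{-\ell\sigma_3/2}|\le\epsilon_n|\zeta|^2\quad\text{for }|\zeta|\le1,\qquad\text{where }\epsilon_n\to0 .$$

Fix $x$, and let $z$ be large with $\arg z=\pi/4$, so that $\ell=2|\zeta|^2\in(0,1]$. Let $Q(\xi)=|\xi_1|^2-|\xi_2|^2$. We have $Q(e^{-\ell\sigma_3/2}\xi)\le Q(\xi)-\frac\ell2|\xi|^2$. Hence there is an integer $n_*\le x$, independent of $z$ and $t$, such that $Q(G_n^t\xi)\le Q(\xi)$ for all $\xi$ and all $n<n_*$.

Let $\psi$ be the solution in Proposition \ref{weyl}, normalized by $\psi(x)=(m,1)^T$, and set $\psi(y,t)=\Phi(y,t,z)\psi(y)$. The vectors $\xi^{(n)}=e^{-\zeta U(n,t)}\psi(n,t)$ satisfy $\xi^{(n+1)}=G_n^t\xi^{(n)}$ and tend to zero as $n\to-\infty$. Therefore $Q(\xi^{(n_*)})\le0$. By (\ref{Tt}), $\psi(x,t)=(I+O(\zeta))\xi^{(n_*)}$ uniformly in $t$. So for large $z$ the quotient $r=\psi_1(x,t)/\psi_2(x,t)$ satisfies $|r|\le2$ on $[0,t_0]$.

{\it Step 2: the Weyl solution decays in time.} On the ray, the $t$-part gives
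$$r_t=(2|z|^2+i|u|^2)r+iz(u-\bar ur^2),\qquad (\log|\psi_2|)_t=-|z|^2+O(|zr|).$$
Integrating the first equation backward from $t_0$, we get $|r|\le2e^{-2|z|^2(t_0-t)}+C/|z|$. The second equation then gives
\begin{equation}\label{decay}
 |\psi(x,t)|\le Ce^{-|z|^2t}.
\end{equation}
The Hermitian part of $Y$ has norm $\bigl((\im z^2)^2+|u|^2(\im z)^2\bigr)^{1/2}$. Hence $\Phi(x,t,\cdot)$ is entire of order at most $2$. It is $O(e^{C|z|})$ on $\R\cup i\R$ and $O(e^{|z|^2t})$ on the ray.

{\it Step 3: comparison.} Let $\tilde u$ be a second solution. It has the same function $m$. With $e_1=(1,0)^T$, the entire function $W=\tilde\Phi\Phi^{-1}$ is given on the ray by
$$W=\bigl(\tilde\Phi e_1,\ \tilde\psi(x,t)\bigr)\bigl(\Phi e_1,\ \psi(x,t)\bigr)^{-1}.$$
The matrix being inverted has determinant $1$. Each entry of $W$ is therefore a sum of products of an entry of $\Phi$ or $\tilde\Phi$ with an entry of $\tilde\psi$ or $\psi$. By (\ref{decay}), $W$ is bounded on the ray. Since $W(-z)=\sigma_3W(z)\sigma_3$ and $W(\bar z)^\dagger=W(z)^{-1}$, it is bounded on all four diagonal rays.

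The Phragm\'en--Lindel\"of principle in the eight sectors of opening $\pi/4$ shows that $W$ has exponential type. A second application, in the four sectors between the diagonals, shows that $W$ is bounded. Thus $W$ does not depend on $z$. The terms of order $z^2$ and $z$ in $W_t=\tilde YW-WY$ show that $W$ is diagonal and that $\tilde UW=WU$. In particular $|\tilde u|=|u|$. The remaining term gives $W_t=0$. Hence $W=I$ and $\tilde u(x,\cdot)=u(x,\cdot)$.
\proofend

\subsection{The Cauchy problem}
The preceding results combine as follows.

\begin{theorem}\label{main}
Let $p\ge1$, and let $u_0$ be a geometric $p$-rough path that satisfies $(D_\theta)$ for some $\theta>1$.
\begin{enumerate}
\item For every $t_0>0$, problem (\ref{FL}) has exactly one solution on $\R\times[0,t_0]$ that vanishes at $-\infty$.
\item For every $b$ and all sufficiently large $\kappa$, the RH problem (\ref{RH}), (\ref{f}) is uniquely solvable for all $x\le b$ and $t\ge0$, and
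$$u(x,t)=2\lim_{z\to\infty,\ \arg z=\pi/4}zM_{12}(x,t,z)=u_\lin(x,t)+u_\nl(x,t).$$
\item If $u_0^j\to u_0$ in $(D_\theta)$, then $u^j\to u$ locally uniformly on $\R\times[0,\infty)$.
\item If $u_0\in W^{1,1}_{\rm loc}$, then $u(\cdot,t)\in W^{1,1}_{\rm loc}$ and
\begin{equation}\label{integral}
 u_x=e^{i\varphi}\Bigl(u_0'-\int_0^te^{-i\varphi}u\,dt'\Bigr),\qquad \varphi=\int_0^t|u|^2dt' .
\end{equation}
If $u_0\in C^k$ with $k\ge1$, then $u$ is a classical solution and is of class $C^k$ in $x$.
\end{enumerate}
\end{theorem}
\proofbegin
Take $u_0^j$ as in Lemma \ref{approx}, and let $u^j$ be the smooth solutions constructed in the proof of Proposition \ref{evolution}. They do not depend on $b$ or $\kappa$. By Lemma \ref{inverse}, they converge locally uniformly for $x\le b$ to $u_\lin+u_\nl$, and this function vanishes at $-\infty$. Since $b$ is arbitrary, the limit is a solution on the whole line. Uniqueness is Proposition \ref{unique}. Parts 2 and 3 follow from Lemmas \ref{solv} and \ref{inverse}.

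For classical solutions, (\ref{integral}) is equivalent to (\ref{FL}). It passes to the limit when $u_0^j\to u_0$ in $W^{1,1}_{\rm loc}$. The last assertion follows from (\ref{integral}) by induction on $k$.
\proofend

The solution is thus obtained from two linear problems: the $x$-part at $t=0$, which gives $m$, and the RH problem. There are no residue conditions, and $u$ is recovered without integration in $x$.

\begin{remark}\upshape
The symmetry $u(x,t)\mapsto\overline{u(-x,-t)}$ gives the same theorem for $t\le0$, with the two ends of the line exchanged. Suppose that (\ref{D}) holds with $\theta>1$ for all $k\in\Z$, and that $a_n\to0$ as $|n|\to\infty$. This is the case for $u_0\in W^{1,q}(\R)$, $1\le q<4$. Then the solution exists for all real $t$, and part 3 applied to the translates of $u_0$ shows that it vanishes at both ends. The theorem makes no claim that the decay rate of $u_0$, or a weighted norm, is propagated in time.
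\end{remark}

\section{Blow-up}
For $1/2<\theta\le1$ the function $u_\nl$ is still continuous for all $t\ge0$. A singularity of $u_\lin$ therefore cannot be cancelled by the nonlinearity. Let $u_0$ be a smooth real function with $u_0=0$ for $x\ge-2$ and
\begin{equation}\label{bad}
 u_0(x)=\frac{\cos\bigl(2\sqrt{|x|}-3\pi/4\bigr)}{|x|^{1/4}\log|x|},\qquad x\le-3 .
\end{equation}
It satisfies (\ref{rate}) with $\theta=1$, and it belongs to $W^{k,q}(\R)$ for all $k$ and all $q\ge4$. Its local wave number at $x$ is $|x|^{-1/2}$, and the corresponding group velocity is $|x|$. All parts of the tail thus reach the origin at $t=1$.

\begin{theorem}\label{blowup}
For the datum (\ref{bad}), problem (\ref{FL}) has a classical solution $u$ on $\R\times[0,1)$ that vanishes at $-\infty$. For every $x\in\R$,
\begin{equation}\label{loglog}
 u(x,t)=-\frac1{2\sqrt\pi}\log\log\frac1{1-t}+O(1),\qquad t\uparrow1 .
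\end{equation}
No solution on $\R\times[0,1]$ with this datum vanishes at $-\infty$.
\end{theorem}
\proofbegin
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. Then $u_0^j=\chi(\cdot/j)u_0\to u_0$ in $(D_1)$. By Proposition \ref{evolution}, $u^j=u^j_\lin+u^j_\nl$ is a smooth solution. By Lemma \ref{inverse}, $u^j_\nl$ converges locally uniformly on $\R\times[0,\infty)$ to a continuous function $u_\nl$ that vanishes at $-\infty$.

Fix $t_0<1$. By (\ref{tail}) below, the integral in (\ref{ulin}) converges as an improper integral for $t\le t_0$. By the second mean value theorem, (\ref{tail}) remains valid when the monotone factor $\chi((x-y)/j)$ is inserted. Hence $u_\lin^j\to u_\lin$ locally uniformly on $\R\times[0,t_0]$. For $x\le-3$ we estimate the range $y\le C_*(1+|x|)$ by absolute values and the rest by (\ref{tail}). This gives $|u_\lin(x,t)|\le C/\log|x|$.

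Thus $u=u_\lin+u_\nl$ is a solution on $\R\times[0,t_0]$ that vanishes at $-\infty$. It satisfies (\ref{integral}), so it is classical. Since $u_\nl$ is continuous at $t=1$, (\ref{loglog}) follows from (\ref{resonant}) below. By Proposition \ref{unique}, a solution on $\R\times[0,1]$ vanishing at $-\infty$ would agree with $u$ for $t<1$. It could then not be continuous at $t=1$.
\proofend

Theorems \ref{main} and \ref{blowup} prove the two equivalences stated in the introduction. We do not discuss whether $u$ can be continued past $t=1$ as an unbounded weak solution.

\appendix
\section{Two oscillatory integral estimates}
\begin{lemma}
Let $u_0$ be as in (\ref{bad}). For each $t_0<1$ there are constants $C_*$ and $C$ such that
\begin{equation}\label{tail}
 \Bigl|\int_{y_1}^{y_2}K_t(y)u_0(x-y)\,dy\Bigr|\le Cy_1^{-1/2},\qquad 0\le t\le t_0,\quad y_2\ge y_1\ge C_*(1+|x|).
\end{equation}
Moreover, for fixed $x$,
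\begin{equation}\label{resonant}
 \int_0^\infty K_t(y)u_0(x-y)\,dy=\frac1{2\sqrt\pi}\log\log\frac1{1-t}+O(1),\qquad t\uparrow1 .
\end{equation}
\end{lemma}
\proofbegin
The kernel $K=K_t$ satisfies $yK''+2K'+tK=0$ and $K'=-(t/y)J_2(2\sqrt{ty})$. Hence, uniformly for $0\le t\le1$,
$$K=O(y^{-3/4}),\qquad K'=O(y^{-5/4}),\qquad K''=-\frac tyK+O(y^{-9/4}).$$
Let $v(y)=u_0(x-y)$. For $y\ge C_*(1+|x|)$, differentiation of (\ref{bad}) gives
$$v=O(y^{-1/4}),\qquad v'=O(y^{-3/4}),\qquad v''=-\frac v{y-x}+O(y^{-7/4}).$$
If $C_*$ is large in terms of $t_0$, the function $\lambda=\bigl(\frac1{y-x}-\frac ty\bigr)^{-1}$ satisfies $\lambda=O(y)$ and $\lambda'=O(1)$. The Wronskian $D=K'v-Kv'$ is $O(y^{-3/2})$, and $D'=Kv/\lambda+O(y^{-5/2})$. Therefore $Kv=(\lambda D)'+O(y^{-3/2})$, which proves (\ref{tail}).

For (\ref{resonant}), let $1/2\le t<1$ and $y=s^2$. The asymptotics of $J_1$ and the bound on $v'$ give, for large $s$,
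$$K=\frac{t^{1/4}\cos(2\sqrt t\,s-3\pi/4)}{\sqrt\pi\,s^{3/2}}+O(s^{-5/2}),\qquad v=\frac{\cos(2s-3\pi/4)}{2s^{1/2}\log s}+O(s^{-3/2}).$$
Put $\epsilon=2(1-\sqrt t)$. Up to a bounded term, the integral in (\ref{resonant}) equals
$$\frac{t^{1/4}}{2\sqrt\pi}\int_2^\infty\frac{\cos\epsilon s+\cos\bigl(2(1+\sqrt t)s-3\pi/2\bigr)}{s\log s}\,ds .$$
By the second mean value theorem, the second cosine contributes $O(1)$, and so does the first one on $s\ge1/\epsilon$. On $s\le1/\epsilon$ we may replace $\cos\epsilon s$ by $1$ with a bounded error. What remains is $\log\log(1/\epsilon)+O(1)$. Since $\epsilon$ is comparable to $1-t$, this proves (\ref{resonant}).
\proofend

\end{document}
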